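\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\cf}{{\rm cf}}

\begin{document}

\title{A direct proof of ``${\mathfrak p}={\mathfrak t}$''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Shelah's implication
\[\gm=\gp=\aleph_2\ \Rightarrow\ \gt=\aleph_2,\]
and in fact of the Malliaris--Shelah theorem that $\gp=\gt$ in ZFC. The
proof works directly from the definitions of the two cardinals. Its main
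step is a recursion that end--extends finite labelled graphs.
\end{abstract}

\maketitle

\section{Introduction}
The cardinals $\gp$ and $\gt$ both say how large a family of infinite
subsets of $\omega$ must be in order to have no pseudo--intersection. For
$\gp$ the family is any one whose finite intersections are infinite, while
for $\gt$ it has to be a decreasing sequence modulo finite sets. So
$\gp\leq\gt$. The question of equality goes back to Rothberger \cite{Ro48},
who settled the case $\gp=\aleph_1$. Shelah \cite{Sh09} obtained
\[\gm=\gp=\aleph_2\ \Rightarrow\ \gt=\aleph_2,\]
where $\gm$ is the first $\lambda$ for which ${\bf MA}_\lambda$ is false. He
derived from $\gp<\gt$ a special kind of gap in ${}^\omega\omega$, called a
peculiar cut, and then excluded that gap by a ccc forcing.

Malliaris and Shelah \cite{MaSh16} later proved $\gp=\gt$ outright, by
combining peculiar cuts with a study of cuts in a generic ultrapower. Their
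proof has been reworked by Fremlin \cite{Fr16} (after Stepr\=ans), by Casey
and Malliaris \cite{CaMa17} and by Ulrich \cite{Ul18}. The most economical
version we know is Ulrich's. It avoids peculiar cuts, but it still passes to
a Levy collapse, builds a special ultrafilter, and proves theorems on
saturation and on the cofinalities of cuts in nonstandard models of set
theory. A preprint of Hirschorn \cite{Hi22} takes another route, through
measures in forcing extensions that collapse $\aleph_1$.

Our aim is a simpler proof of Corollary \ref{main}, which states that
$\gp=\gt$ and hence contains Shelah's implication. The proof quotes no
earlier theorem, and it uses no forcing, ultrafilters, models or cuts.
Section 2 recalls the standard reduction to a problem about one short
decreasing sequence, and Section 3 solves that problem. The combinatorial
idea behind the solution is due to Malliaris and Shelah
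\cite[Theorem 8.1]{MaSh16}. What we add is a way to apply it to the short
sequence itself, so that the surrounding theory is not needed; Remark
\ref{credit} gives the details.
\medskip

\noindent{\bf Notation}\qquad We use the following conventions.
\begin{enumerate}
\item The letters $\alpha,\beta,\gamma,\delta,\xi,\eta,i,j$ stand for
  ordinals, $\kappa,\lambda$ for cardinals, and $k,\ell,m,n,r$ for natural
  numbers.
\item ``Almost all'' means ``all but finitely many'', and $A\subseteq^* B$
  says that almost all elements of $A$ belong to $B$.
\item A sequence $\langle A_i:i<\delta\rangle$ of sets is {\em decreasing\/}
  if $A_j\subseteq^* A_i$ whenever $i<j<\delta$.
\end{enumerate}

\section{A reduction}
The two facts in this section are known. We prove them to keep the paper
self--contained.

\begin{definition}
\begin{enumerate}
\item A {\em pseudo--intersection\/} of a family of sets is an infinite set
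  $A$ such that $A\subseteq^* B$ for each member $B$ of the family.
\item $\gp$ is the least size of a family of subsets of $\omega$ that has
  all finite intersections infinite and has no pseudo--intersection. $\gt$
  is the least size of a decreasing sequence of infinite subsets of $\omega$
  with no pseudo--intersection.
\item Given a family $\cB$, a set $A\subseteq\omega$ is {\em
  $\cB$--positive\/} if $A\cap B$ is infinite for all $B\in\cB$.
\end{enumerate}
\end{definition}

In (2), any countably infinite set may take the place of $\omega$. A witness
for $\gp$ can be closed under finite intersections without changing its
size.

\begin{proposition}
\label{reduce}
Suppose $\gp<\gt$. Let $\cB=\{B_\beta:\beta<\gp\}$ be a family of infinite
subsets of $\omega$, closed under finite intersections, with no
pseudo--intersection. Then for some infinite cardinal $\kappa<\gp$, some
decreasing sequence $\langle A_i:i<\kappa\rangle$ of $\cB$--positive sets
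has no $\cB$--positive pseudo--intersection.
\end{proposition}

\begin{proof}
Put $X_0=\omega$ and $X_{\alpha+1}=X_\alpha\cap B_\alpha$. At a limit
$\delta<\gp$ let $X_\delta$ be a $\cB$--positive pseudo--intersection of the
earlier sets, if there is one. All these sets are $\cB$--positive, because
$\cB$ is closed under finite intersections. If $X_\alpha$ were defined for
every $\alpha<\gp$, then by $\gp<\gt$ the $X_\alpha$ would have a
pseudo--intersection, and so would $\cB$. Hence the recursion stops at a
limit $\delta<\gp$. Take a cofinal subsequence of $\langle
X_\alpha:\alpha<\delta\rangle$ of length $\kappa=\cf(\delta)$.
\end{proof}

\begin{lemma}
\label{intervals}
If $\lambda<\gt$ and $Y_\alpha\subseteq\omega$ is infinite for
$\alpha<\lambda$, then there are pairwise disjoint finite intervals $I_n$
$(n<\omega)$ such that each $Y_\alpha$ meets almost all $I_n$.
\end{lemma}

\begin{proof}
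Choose a decreasing sequence of infinite sets $X_\alpha$ $(\alpha<\lambda)$
such that $Y_\alpha$ meets $[k,\ell)$ for all $k<\ell$ from $X_\alpha$: at
each step, thin out a pseudo--intersection of the earlier sets. Let
$\{k_0<k_1<\ldots\}$ be a pseudo--intersection of all the $X_\alpha$, and
put $I_n=[k_n,k_{n+1})$.
\end{proof}

\begin{remark}
Proposition \ref{reduce} is also the first step in \cite{Sh09}, where an
earlier use of the idea by Todor\v{c}evi\'{c} and Veli\v{c}kovi\'{c}
\cite{ToVe87} is noted. Lemma \ref{intervals} is a form of Rothberger's
inequality $\gt\leq\gb$ \cite{Ro48}. Intervals are used for the same purpose
in \cite{FMSS19} and \cite{Hi22}.
\end{remark}

\section{Labelled graphs and towers}
We show that the sequence given by Proposition \ref{reduce} cannot exist.
Up to the end of the proof of Theorem \ref{positive}, assume $\gp<\gt$ and
fix
\begin{itemize}
\item a family $\cB=\{B_\beta:\beta<\gp\}$ of infinite subsets of $\omega$,
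  closed under finite intersections,
\item an infinite cardinal $\kappa<\gp$ and a decreasing sequence $\langle
  A_i:i<\kappa\rangle$ of $\cB$--positive sets,
\item pairwise disjoint finite intervals $I_n$ such that each set $A_i\cap
  B_\beta$ meets almost all $I_n$ (by Lemma \ref{intervals}),
\item ordinals $g(\beta,\alpha)<\kappa$, for $\beta<\alpha<\gp$, such that
  $\beta\mapsto g(\beta,\alpha)$ is one--to--one whenever $\alpha<\kappa^+$.
\end{itemize}
Note that $\kappa^+\leq\gp$.

\begin{definition}
\label{diagram}
A {\em diagram of level $n$} is a graph on a vertex set $\{0,\ldots,e\}$
with $e\leq n$, in which every vertex is labelled by an element of $I_n$ and
every edge by a subset of $I_n$, subject to one rule:
\begin{enumerate}
\item[$(\triangle)$] if $k<\ell<m$ form a triangle, then the label of the
  vertex $m$ belongs to the label of the edge $\{k,\ell\}$.
\end{enumerate}
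We call $e$ the {\em top\/} of the diagram. For diagrams of the same level,
$s\trianglelefteq t$ means that $s$ is the labelled graph induced by $t$ on
an initial segment of its vertices, and $s\vartriangleleft t$ means that
also $s\neq t$.
\end{definition}

There are only finitely many diagrams of each level. In particular, an
infinite set of diagrams has members of infinitely many levels.

In the next lemma, the top vertex from each stage stays joined to all the
vertices added afterwards, and the edges between top vertices record the
sets $A_i$.

\begin{lemma}
\label{build}
There are infinite sets $D_\alpha\subseteq\omega$ and diagrams $s^n_\alpha$
of level $n$ with top $e_\alpha(n)$ (for $\alpha<\gp$, $n\in D_\alpha$) such
that, for every $\alpha<\gp$, each of the following requirements on a
diagram $s$ of level $n$ holds of $s=s^n_\alpha$ for almost all $n\in
D_\alpha$.
\begin{enumerate}
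\item[$({\rm a})_r$] (For $r<\omega$.) The top of $s$ is at most $n-r$.
\item[$({\rm b})_i$] (For $i<\kappa$.) All vertex labels of $s$ are in
  $A_i$.
\item[$({\rm c})_\beta$] (For $\beta<\alpha$.) We have $n\in D_\beta$ and
  $s^n_\beta\vartriangleleft s$, and in $s$
  \begin{enumerate}
  \item[(i)] the vertex $e_\beta(n)$ is joined to every larger vertex,
  \item[(ii)] the edge from $e_\beta(n)$ to the top has label
    $A_{g(\beta,\alpha)}\cap I_n$,
  \item[(iii)] the label of the top is in $B_\beta$.
  \end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We use recursion on $\alpha$. At stage $\alpha$ there are at most
$\kappa+|\alpha|<\gp$ requirements, each defining a subset of the countable
set of all diagrams. It suffices to show that any finitely many of them are
met by infinitely many diagrams. Indeed, these subsets then have a
pseudo--intersection; we let $D_\alpha$ be the set of levels occurring in
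it, and $s^n_\alpha$ one of its members of level $n$.

So let $r<\omega$, and let $v\subseteq\kappa$ and $u\subseteq\alpha$ be
finite. We look for diagrams meeting $({\rm a})_r$, $({\rm b})_i$ for $i\in
v$, and $({\rm c})_\gamma$ for $\gamma\in u$. The set
\[Y=\bigcap_{i\in v}A_i\ \cap\bigcap_{\substack{\gamma,\delta\in u\\
\gamma<\delta}}A_{g(\gamma,\delta)}\ \cap\ \bigcap_{\gamma\in u}B_\gamma\]
almost contains some $A_j\cap B$ with $j<\kappa$ and $B\in\cB$, so it meets
almost all $I_n$. If $u=\emptyset$, then for every large $n$ a single vertex
with a label from $Y\cap I_n$ will do.

Otherwise let $\beta=\max(u)$. By the inductive hypothesis, for almost all
$n\in D_\beta$ the set $Y\cap I_n$ is nonempty and
\begin{itemize}
\item $s^n_\beta$ meets $({\rm a})_{r+1}$ and $({\rm b})_i$ for $i\in v$,
\item for $\gamma\in u$ we have $n\in D_\gamma$ and
  $s^n_\gamma\trianglelefteq s^n_\beta$, and $e_\gamma(n)$ is joined to
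  every larger vertex of $s^n_\beta$,
\item for $\gamma<\delta$ in $u$ we have $e_\gamma(n)<e_\delta(n)$, and the
  edge between these two vertices has label $A_{g(\gamma,\delta)}\cap I_n$.
\end{itemize}
(The last item comes from stage $\delta$, as $D_\beta\subseteq^* D_\delta$.)
For such $n$, add one new vertex on top of $s^n_\beta$ and give it a label
from $Y\cap I_n$. Join it exactly to the vertices $e_\gamma(n)$ with
$\gamma\in u$, labelling these edges by $A_{g(\gamma,\alpha)}\cap I_n$. Every
new triangle consists of the new vertex and two vertices
$e_\gamma(n)<e_\delta(n)$, and it obeys $(\triangle)$ because $Y\subseteq
A_{g(\gamma,\delta)}$. So the result is a diagram of level $n$, and it meets
the given requirements.
\end{proof}

\begin{theorem}
\label{positive}
Under the assumptions above, $\langle A_i:i<\kappa\rangle$ has a
$\cB$--positive pseudo--intersection.
\end{theorem}

\begin{proof}
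Take the diagrams from Lemma \ref{build}, and for $\alpha<\gp$ let
\[T_\alpha=\{s: s^n_\alpha\trianglelefteq s\mbox{ for some }n\in
D_\alpha\}.\]
These sets are infinite. They form a decreasing sequence, by clause (c) and
the finiteness of the levels. As $\gp<\gt$, they have a
pseudo--intersection. Keeping one diagram from each level that occurs in it,
we get an infinite $D\subseteq\omega$ and diagrams $s^n$ of level $n\in D$
such that
\begin{enumerate}
\item[$(\circledast)_0$] for each $\alpha<\gp$, almost all $n\in D$ satisfy
  $n\in D_\alpha$ and $s^n_\alpha\trianglelefteq s^n$.
\end{enumerate}

Let $\xi<\kappa^+$ and $n\in D$. If $n\in D_\xi$ and $s^n_\xi\trianglelefteq
s^n$, let $d_\xi(n)\geq e_\xi(n)$ be the largest vertex of $s^n$ such that
$e_\xi(n)$ is joined to every $m$ with $e_\xi(n)<m\leq d_\xi(n)$, and let
\[C_\xi(n)=\mbox{the set of labels of the vertices $0,\ldots,d_\xi(n)$ of }
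s^n.\]
For the finitely many other $n\in D$ put $C_\xi(n)=\emptyset$. In either
case $C_\xi(n)\subseteq I_n$.

\begin{enumerate}
\item[$(\circledast)_1$] If $\xi<\kappa^+$ and $\beta<\gp$, then $C_\xi(n)$
  meets $B_\beta$ for almost all $n\in D$.
\end{enumerate}
[Why? Take $\alpha<\gp$ above $\xi$ and $\beta$. For almost all $n\in D$, the
diagram $s^n_\alpha\trianglelefteq s^n$ meets $({\rm c})_\xi$ and $({\rm
c})_\beta$. The former gives $e_\alpha(n)\leq d_\xi(n)$, and the latter puts
the label of $e_\alpha(n)$ in $B_\beta$.]

\begin{enumerate}
\item[$(\circledast)_2$] For each $i<\kappa$, the following set has size at
  most $\kappa$:
  \[W_i=\{\xi<\kappa^+: C_\xi(n)\nsubseteq A_i\mbox{ for almost all }n\in
  D\}.\]
\end{enumerate}
[Why? If not, some $\eta\in W_i$ has $\kappa$ predecessors in $W_i$. Since
$g(\cdot,\eta)$ is one--to--one and $|i|<\kappa$, one of these predecessors
$\xi$ has $g(\xi,\eta)\geq i$. Choose $n\in D$ so large that
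\begin{itemize}
\item neither $C_\xi(n)$ nor $C_\eta(n)$ is included in $A_i$,
\item $s^n_\eta\trianglelefteq s^n$, and $s^n_\eta$ meets $({\rm b})_i$ and
  $({\rm c})_\xi$,
\item $A_{g(\xi,\eta)}\cap I_n\subseteq A_i$.
\end{itemize}
Let $m$ be the least vertex of $s^n$ whose label is outside $A_i$. The first
two items give
\[e_\xi(n)<e_\eta(n)<m\leq\min\{d_\xi(n),d_\eta(n)\}.\]
So $m$ is joined to both $e_\xi(n)$ and $e_\eta(n)$, and by $({\rm c})_\xi$
these two are joined by an edge labelled $A_{g(\xi,\eta)}\cap I_n$. By
$(\triangle)$ and the third item, the label of $m$ is in $A_i$, contrary to
the choice of $m$.]
\medskip

By $(\circledast)_2$ we may fix $\xi<\kappa^+$ lying in no $W_i$. Then each
of the sets
\[E_i=\{n\in D: C_\xi(n)\subseteq A_i\}\qquad (i<\kappa)\]
is infinite. They form a decreasing sequence, since for $i<j$ we have
$A_j\cap I_n\subseteq A_i$ for almost all $n$. Let $E\subseteq D$ be a
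pseudo--intersection of the $E_i$, and put
\[A=\bigcup_{n\in E}C_\xi(n).\]
The sets $C_\xi(n)$ are finite and $E\subseteq^* E_i$, so $A\subseteq^* A_i$
for every $i<\kappa$. The sets $C_\xi(n)$, $n\in E$, are also pairwise
disjoint, so $A$ is $\cB$--positive by $(\circledast)_1$.
\end{proof}

\begin{remark}
\label{credit}
Three ingredients above come from the proof of \cite[Theorem 8.1]{MaSh16},
as presented in \cite[\S3]{Ul18}: the function $g$ (Fact 8.4 in
\cite{MaSh16}), the device of attaching data to pairs of earlier positions
in a growing sequence, and the pigeonhole argument on $\kappa^+$.
End--extending finite objects over shrinking infinite sets of indices
already appears in \cite{Sh09}.

In \cite{MaSh16} and \cite{Ul18} a pair of positions carries a nonstandard
integer taken from one side of a cut. One then needs a uniqueness theorem
for cofinalities of cuts, a saturation theorem, and a transfer between the
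ultrapower and $\omega$. Here a pair carries a piece of $A_i$ itself, and a
position carries a point of $\omega$. The sets $C_\xi(n)$ therefore yield
the required pseudo--intersection directly, and the definition of $\gp$ is
all the saturation that is needed.
\end{remark}

\begin{corollary}
\label{main}
$\gp=\gt$. In particular $\gp=\aleph_2\Leftrightarrow\gt=\aleph_2$, with or
without ${\bf MA}_{\aleph_1}$, and so
\[\gm=\gp=\aleph_2\ \Rightarrow\ \gt=\aleph_2.\]
\end{corollary}

\begin{proof}
By the definitions $\gp\leq\gt$. If $\gp<\gt$, apply Proposition
\ref{reduce} to a witness for $\gp$ closed under finite intersections. The
resulting sequence contradicts Theorem \ref{positive}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CaMa17}
D. Casey and M. Malliaris, \emph{Notes on cofinality spectrum problems},
arXiv:1709.02408.

\bibitem{FMSS19}
V. Fischer, D. C. Montoya, J. Schilhan and D. T. Soukup, \emph{Towers and
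gaps at uncountable cardinals}, arXiv:1906.00843.

\bibitem{Fr16}
D. H. Fremlin, \emph{$\gp=\gt$, following Malliaris--Shelah and Stepr\=ans},
note, University of Essex, version of 13 May 2016.

\bibitem{Hi22}
J. Hirschorn, \emph{A measure theoretic proof of $\gp=\gt$},
arXiv:2212.14171.

\bibitem{MaSh16}
M. Malliaris and S. Shelah, \emph{Cofinality spectrum theorems in model
theory, set theory, and general topology}, J. Amer. Math. Soc. \textbf{29}
(2016), 237--297.

\bibitem{Ro48}
F. Rothberger, \emph{On some problems of Hausdorff and of Sierpi\'nski},
Fund. Math. \textbf{35} (1948), 29--46.

\bibitem{Sh09}
S. Shelah, \emph{A comment on ``$\gp<\gt$''}, Canad. Math. Bull. \textbf{52}
(2009), 303--314; arXiv:math/0404220.

\bibitem{ToVe87}
S. Todor\v{c}evi\'{c} and B. Veli\v{c}kovi\'{c}, \emph{Martin's axiom and
partitions}, Compositio Math. \textbf{63} (1987), 391--408.

\bibitem{Ul18}
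D. Ulrich, \emph{A streamlined proof of $\gp=\gt$}, arXiv:1810.09426.

\end{thebibliography}

\end{document}
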